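\documentclass{amsart}
\usepackage[scale=0.75, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of scattering for dipolar BEC]{A short proof of scattering for Dipolar Quantum Gases below the ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B40, 82C10}
\keywords{Gross-Pitaevskii equation, dipolar BEC, scattering, pseudoconformal identity}

\begin{document}

\begin{abstract}
Bellazzini and Forcella proved that the $H^1$ solutions of the untrapped dipolar Gross-Pitaevskii equation scatter if their energy lies below the ground state level and their Pohozaev functional is positive. We give a short, direct proof of this theorem. It consists of a single virial identity, namely the pseudoconformal law truncated at large velocities, whose right-hand side is coercive by the diamagnetic inequality. Neither concentration/compactness nor an interaction Morawetz estimate is needed. The argument also covers the stable regime and the non-radial focusing cubic NLS.
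\end{abstract}

\maketitle

\section{Introduction}

In a Bose-Einstein condensate whose particles carry aligned dipole moments, the usual contact interaction competes with a force which is long-range and anisotropic, see \cite{LMSLP}. If there is no trap and the dipoles point along the $x_3$-axis, the wave function of the condensate solves, in dimensionless variables, the Gross-Pitaevskii equation
\begin{equation}\label{GP}
\left\{\begin{aligned}
i\partial_tu+\frac12\Delta u&=\lambda_1|u|^2u+\lambda_2(K\ast|u|^2)u,\quad (t,x)\in\R\times\R^3,\\
u(0)&=u_0\in H^1(\R^3).
\end{aligned}\right.
\end{equation}
Here $\lambda_1,\lambda_2\in\R$. The dipolar kernel and its Fourier transform, computed in \cite{CMS}, are
\begin{equation}\label{kernel}
K(x)=\frac{x_1^2+x_2^2-2x_3^2}{|x|^5},\qquad \hat K(\xi)=4\pi\frac{\xi_3^2}{|\xi|^2}-\frac{4\pi}{3}.
\end{equation}
One speaks of the \emph{unstable regime} when the symbol $\lambda_1+\lambda_2\hat K$ takes negative values, that is when
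\begin{equation}\label{UR}
\left\{\begin{aligned}
\lambda_1-\frac{4\pi}{3}\lambda_2<0&\quad\text{if}\quad\lambda_2\geq0,\\
\lambda_1+\frac{8\pi}{3}\lambda_2<0&\quad\text{if}\quad\lambda_2<0,
\end{aligned}\right.
\end{equation}
and of the \emph{stable regime} otherwise. We allow $\lambda_2=0$, so that \eqref{UR} includes the focusing cubic NLS.

The local theory for \eqref{GP}, due to Carles, Markowich and Sparber \cite{CMS}, is recalled in Appendix \ref{appA}. In terms of
\[
\mathcal T(u)=\int_{\R^3}|\nabla u|^2\,dx,\qquad
\mathcal P(u)=\int_{\R^3}\left(\lambda_1|u|^2+\lambda_2K\ast|u|^2\right)|u|^2\,dx,
\]
the energy and the Pohozaev functional are
\[
\mathcal E(u)=\frac12\mathcal T(u)+\frac12\mathcal P(u),\qquad \mathcal G(u)=\mathcal T(u)+\frac32\mathcal P(u).
\]
The flow preserves $\mathcal E$ and each sphere $S(c)=\{f\in H^1:\|f\|_{L^2}^2=c\}$.

Under \eqref{UR} the equation has standing waves. They were constructed by Antonelli and Sparber \cite{AS} and, with prescribed mass, by Bellazzini and Jeanjean \cite{BJ}. According to \cite{BJ}, the ground states of mass $c>0$ lie at the mountain pass level $\gamma(c)\in(0,\infty)$ of $\mathcal E$ on $S(c)$, and this level can equivalently be defined by
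\begin{equation}\label{gamma}
\gamma(c)=\inf\{\mathcal E(f):\ f\in S(c),\ \mathcal G(f)=0\}.
\end{equation}
Standing waves are an obstruction to the following behaviour, where $U(t)=e^{it\Delta/2}$.

\begin{definition}
A global solution $u$ to \eqref{GP} \emph{scatters} if there are $u^\pm\in H^1$ such that
$\|u(t)-U(t)u^\pm\|_{H^1}\to0$ as $t\to\pm\infty$.
\end{definition}

The purpose of this paper is to give a short proof of the main result of Bellazzini and Forcella \cite{BF}.

\begin{theorem}\label{main}
Assume \eqref{UR}. Let $u_0\in H^1(\R^3)$ satisfy $\mathcal G(u_0)>0$ and $\mathcal E(u_0)<\gamma(c)$, where $c=\|u_0\|_{L^2}^2$. Then the solution to \eqref{GP} is global and scatters.
\end{theorem}

\begin{remark}
As in \cite{BF}, no symmetry or spatial decay is required of $u_0$. No result of \cite{BF} is used below. Apart from the local theory, we rely on the dispersive and non-endpoint Strichartz estimates and on textbook inequalities.
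\end{remark}

The proof in \cite{BF} follows the scheme of Kenig and Merle \cite{KM}, as implemented for the cubic NLS in \cite{HR,DHR}. It goes through a profile decomposition, a stability theorem, the construction of a precompact minimal solution, a bound on the motion of its centre and a rigidity argument. The later scattering criterion of Dinh, Forcella and Hajaiej \cite{DFH} rests on the same scheme. For $\lambda_2=0$, Dodson and Murphy \cite{DM} avoided concentration/compactness by means of an interaction Morawetz estimate, which involves a Galilean boost in each ball and an average over the centres and the radii of the balls; see \cite{BDF} for combined powers.

Our argument needs none of these steps. To explain it, suppose for a moment that $xu_0\in L^2$ and put $v=e^{-i|x|^2/2t}u$. The pseudoconformal law of Ginibre and Velo \cite{GV} can be written as
\begin{equation}\label{pc}
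-t\frac{d}{dt}\mathcal E(v)=\mathcal G(v).
\end{equation}
The potential energy does not see the phase, and removing the phase lowers the kinetic energy. Hence $\mathcal G(v)\geq\mathcal G(|u|)$ and $\mathcal E(v)\geq\mathcal E(|u|)$. For the same reason $|u|$ lies below the ground state if $u$ does, so that $\mathcal G(|u|)\gtrsim\|u\|_{L^4}^4$ and $\mathcal E(|u|)\geq0$. Thus \eqref{pc} gives $\int_1^\infty\|u(t)\|_{L^4}^4\,dt/t<\infty$. In particular $u$ is small on arbitrarily long time intervals, which is enough for scattering.

For general $u_0\in H^1$ we replace $|x|^2/2t$ by a convex weight of linear growth which agrees with it for $|x|\leq2Lt$. Outside this cone the kinetic terms have the good sign. The nonlinear terms there are small for large $L$, because little mass travels faster than $L$. To localize the dipolar term, which is the most delicate part of the virial estimate in \cite{BF}, we write the force as the divergence of a stress tensor.

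The separate ingredients have a history. Convex weights homogeneous of degree one in $(t,x)$ appear in Graf's propagation estimate for $N$-body systems \cite{Gr} and in Nakanishi's Morawetz estimates for defocusing equations \cite{N1,N2}. The invariance of the potential energy under a change of phase is combined with the sharp Gagliardo-Nirenberg inequality in \cite{DR} for quadratic phases and in \cite{DM} for linear ones. The bound on the mass outside a cone is well known. It can be found for instance in the work of Jia \cite{J}, who studies the focusing NLS in the variable $x/t$ and takes scattering below the ground state as an input. Our tensor is the Maxwell stress of a polarized medium; local conservation laws for the related Davey-Stewartson system are exploited by Rosenzweig \cite{R}. What seems to be new is the observation that the truncated law \eqref{pc} is coercive all the way up to the threshold, and so proves the non-radial theorem directly.

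In the stable regime the same proof gives the second result of \cite{BF}.

\begin{corollary}\label{stable}
If \eqref{UR} fails, then every $H^1$ solution to \eqref{GP} is global and scatters.
\end{corollary}

\subsection{Notations}
Integrals without a domain are over $\R^3$, and $L^q_IX=L^q(I;X)$. For a solution $u$ we set
\[
\rho=|u|^2,\qquad j=\Im(\bar u\nabla u),\qquad V=\lambda_1\rho+\lambda_2K\ast\rho,\qquad F=Vu.
\]
By \eqref{kernel}, the linear map $\rho\mapsto V$ is bounded on $L^2$. All localization errors will be measured by
\[
\omega(t,R)=\|u(t)\|_{L^4(|x|>R)}^2+R^{-1},\qquad R\geq1.
\]
We fix an even $\chi\in C_c^\infty(\R;[0,1])$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and we put $\chi_R(x)=\chi(|x|/R)$. We write $A\lesssim B$ for $A\leq CB$. Constants may depend on $\lambda_1$, $\lambda_2$, $c$ and $\sup_t\|u(t)\|_{H^1}$, but not on time or on the parameters $R,L,\ell,T$ used below.

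\section{Variational Estimates}\label{sec:var}

In this section the hypotheses of Theorem \ref{main} are in force, and
\[
\kappa=(6\gamma(c))^{-1/2}.
\]
The first two statements are the usual sharp Gagliardo-Nirenberg inequality and energy trapping, compare \cite{HR,BJ,BF}.

\begin{lemma}\label{lem:GN}
If $f\in H^1$ and $\|f\|_{L^2}^2\leq c$, then $-\frac32\mathcal P(f)\leq\kappa\|\nabla f\|_{L^2}^3$.
\end{lemma}

\begin{proof}
We may assume $\mathcal P(f)<0$. Multiplying $f$ by a constant larger than one increases the quotient $-\mathcal P(f)/\|\nabla f\|_{L^2}^3$, so we may also assume $f\in S(c)$. The function $f^\mu=\mu^{3/2}f(\mu\,\cdot)$ belongs to $S(c)$, and $\mathcal G(f^\mu)=\mu^2\mathcal T(f)+\frac32\mu^3\mathcal P(f)$ vanishes for $\mu=\mathcal T(f)/|\frac32\mathcal P(f)|$. For this $\mu$, the definition \eqref{gamma} and the identity $6\mathcal E=\mathcal T+2\mathcal G$ give
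\[
\kappa^{-2}\leq6\mathcal E(f^\mu)=\mu^2\mathcal T(f)=\frac{\mathcal T(f)^3}{|\frac32\mathcal P(f)|^2}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:trap}
The solution $u$ is global and bounded in $H^1$, and there is $\theta<1$ such that $\kappa\|\nabla u(t)\|_{L^2}\leq\theta$ for all $t\in\R$.
\end{prop}

\begin{proof}
Let $y(t)=\kappa\|\nabla u(t)\|_{L^2}$. Since $\mathcal G(u_0)>0$, we have $\mathcal T(u_0)<6\mathcal E(u_0)<6\gamma(c)$, that is $y(0)<1$. By Lemma \ref{lem:GN} and the conservation laws,
\[
3y(t)^2-2y(t)^3\leq\mathcal E(u_0)/\gamma(c)<1.
\]
The polynomial on the left equals $1$ at $y=1$, so $y(t)$ avoids a fixed neighbourhood of $1$. By continuity $y(t)\leq\theta<1$ on the whole lifespan, which is therefore $\R$.
\end{proof}

The next lower bound involves only the modulus of $u$.

\begin{prop}\label{prop:coer}
There is $\delta>0$ such that, for all $t\in\R$ and $R\geq1$,
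\[
\int_{|x|\leq2R}\big|\nabla|u|\big|^2\,dx+\frac32\mathcal P(u)\geq\delta\|u\|_{L^4}^4-C\omega(t,R).
\]
\end{prop}

\begin{proof}
Let $A^2$ be the integral on the left, so that $0\leq A\leq\|\nabla u\|_{L^2}$, and let $f=\chi_R|u|$. Then
\[
\|f\|_{L^2}^2\leq c,\qquad \|\nabla f\|_{L^2}\leq A+CR^{-1},\qquad \|\rho-f^2\|_{L^2}\leq\omega.
\]
Both $\mathcal P(u)$ and $\|u\|_{L^4}^4$ are bounded quadratic forms in $\rho\in L^2$, so they change by $O(\omega)$ when $u$ is replaced by $f$. Lemma \ref{lem:GN} and Proposition \ref{prop:trap} therefore give
\begin{equation}\label{coer1}
-\frac32\mathcal P(u)\leq\kappa A^3+C\omega\leq\theta A^2+C\omega.
\end{equation}
Hence $A^2+\frac32\mathcal P(u)\geq(1-\theta)A^2-C\omega$. In the same way, $\|f\|_{L^4}^4\lesssim\|f\|_{L^2}\|\nabla f\|_{L^2}^3$ gives $\|u\|_{L^4}^4\lesssim A^2+\omega$, and the claim follows.
\end{proof}

\section{A perturbative scattering criterion}

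We need one perturbative result: a solution which is small on a late and long enough time interval remains small afterwards. This is a variant of \cite[Theorem 3.1]{DM}, and the idea goes back at least to Lin and Strauss \cite{LS}. The proof is given in Appendix \ref{appB}.

\begin{lemma}\label{lem:crit}
Let $u$ be a solution to \eqref{GP} on $[0,\infty)$ which is bounded in $H^1$. Suppose that
\begin{equation}\label{crit}
\liminf_{T\to\infty}\int_{T-\ell}^T\|u(t)\|_{L^4}^4\,dt=0\qquad\text{for every }\ell>0.
\end{equation}
Then $U(-t)u(t)$ converges in $H^1$ as $t\to+\infty$.
\end{lemma}

\section{Extinction of the Potential Energy}\label{sec:virial}

Throughout this section $u$ is the solution of Proposition \ref{prop:trap}. Our goal is to verify \eqref{crit}.

\subsection{Localized Virial Identities}
We start from the local conservation laws of mass and momentum,
\begin{equation}\label{laws}
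\partial_t\rho+\nabla\cdot j=0,\qquad
\partial_tj_k+\sum_{l=1}^3\partial_l\Re(\partial_k\bar u\,\partial_lu)-\frac14\partial_k\Delta\rho=-\rho\,\partial_kV,
\end{equation}
which hold for $H^1$ solutions in the sense of distributions (see Appendix \ref{appA}). The first one shows that $u$ is small outside a wide cone.

\begin{lemma}\label{lem:cone}
We have $\sup_{t\geq1}\omega(t,Lt)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
For fixed $R$ we have $\frac{d}{ds}\int(1-\chi_{R/2})\rho(s)\,dx=-\int\nabla\chi_{R/2}\cdot j(s)\,dx\leq C/R$. Integrating over $0\leq s\leq t$, with $R=Lt$ and $t\geq1$, we get
\[
\int_{|x|>Lt}|u(t)|^2\,dx\leq\int_{|x|>L/2}|u_0|^2\,dx+\frac CL.
\]
It remains to use $\|u\|_{L^4(|x|>R)}^4\leq\|u\|_{L^2(|x|>R)}\|u\|_{L^6}^3$ and the $H^1$ bound.
\end{proof}

Next we put the force in \eqref{laws} in divergence form.

\begin{lemma}\label{lem:stress}
There is a real matrix field $\sigma\in C(\R;L^1)$ such that, for all $t$ and all $R\geq1$,
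\[
\rho\,\partial_kV=\sum_{l=1}^3\partial_l\sigma_{kl},\qquad
\int\tr\sigma\,dx=\frac32\mathcal P(u),\qquad
\int_{|x|>2R}|\sigma|\,dx\lesssim\omega(t,R).
\]
\end{lemma}

\begin{proof}
Let $H=\nabla\partial_3\Delta^{-1}\rho$, that is $\hat H=\xi\,\xi_3|\xi|^{-2}\hat\rho$. By \eqref{kernel} we have $V=\alpha\rho+\beta H_3$, with $\alpha=\lambda_1-\frac{4\pi}3\lambda_2$ and $\beta=4\pi\lambda_2$. Define
\[
\sigma_{kl}=\frac\alpha2\rho^2\delta_{kl}+\beta\Big(\rho H_k\delta_{l3}-H_kH_l+\frac12|H|^2\delta_{kl}\Big).
\]
Since $u\in C(\R;H^1)$, we have $\rho\in C(\R;W^{1,3/2})$. The same holds for $H$, because the Riesz transforms are bounded on $L^{3/2}$ \cite{St}. As $W^{1,3/2}\subset L^2\cap L^3$, it follows that $\sigma\in C(\R;W^{1,1})$ and that the Leibniz rule applies. Using $\partial_lH_k=\partial_kH_l$ and $\nabla\cdot H=\partial_3\rho$, we find
\[
\sum_l\partial_l\sigma_{kl}=\alpha\rho\,\partial_k\rho+\beta\big(\partial_3(\rho H_k)-H_k\partial_3\rho\big)=\rho\,\partial_k(\alpha\rho+\beta H_3).
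\]
Next, $\tr\sigma=\frac32\alpha\rho^2+\beta(\rho H_3+\frac12|H|^2)$, and $\int|H|^2\,dx=\int\rho H_3\,dx$ by Plancherel's theorem. This gives the second identity.

For the last bound, note that $|\sigma|\lesssim\rho^2+|H|^2$. Split $H=H^{\rm in}+H^{\rm out}$ according to $\rho=\rho1_{|x|\leq R}+\rho1_{|x|>R}$. Plancherel's theorem gives $\|H^{\rm out}\|_{L^2}\leq\|\rho\|_{L^2(|x|>R)}\leq\omega$. Away from the origin the kernel of $\nabla\partial_3\Delta^{-1}$ is $-\nabla\partial_3(4\pi|x|)^{-1}=O(|x|^{-3})$, so $|H^{\rm in}(x)|\lesssim|x|^{-3}\|\rho\|_{L^1}$ for $|x|>2R$. Hence $\int_{|x|>2R}|\sigma|\,dx\lesssim\omega^2+R^{-3}\lesssim\omega$.
\end{proof}

We now truncate the weight $|x|^2/2t$. For $L\geq1$ let $h:\R\to\R$ solve
\[
h''(s)=\chi\Big(\frac{s}{2L}\Big),\qquad h(0)=h'(0)=0.
\]
For $t>0$ we write $y=x/t$ and define
\[
a(t,x)=t\sum_{k=1}^3h(y_k),\qquad z_L(t)=\int\left(\nabla a\cdot j+\partial_ta\,\rho\right)dx.
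\]
The functions $h'(s)$ and $h(s)-sh'(s)$ have compactly supported derivatives. Thus $\partial_ka=h'(y_k)$ and $\partial_ta=\sum_k\big(h(y_k)-y_kh'(y_k)\big)$ are bounded, and
\begin{equation}\label{zbound}
C_L:=\sup_{t\geq1}|z_L(t)|<\infty.
\end{equation}

\begin{prop}\label{prop:virial}
The function $z_L$ is of class $C^1$ and, for all $t\geq1$ and $L\geq1$,
\[
t\,z_L'(t)\geq\delta\|u(t)\|_{L^4}^4-C\omega(t,Lt).
\]
\end{prop}

\begin{proof}
The quantities $\rho$, $j$, $\partial_k\bar u\,\partial_lu$ and $\sigma$ belong to $C(\R;L^1)$. The functions $\partial_ta$ and $\partial_ka$ are bounded together with all their derivatives, locally uniformly in $t>0$. We may therefore test \eqref{laws} against them, and by Lemma \ref{lem:stress} we obtain
\[
z_L'=\int\Big(\partial_t^2a\,\rho+2\nabla\partial_ta\cdot j+\sum_{k,l}\partial_k\partial_la\,\big(\Re(\partial_k\bar u\,\partial_lu)+\sigma_{kl}\big)-\frac14\Delta^2a\,\rho\Big)\,dx.
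\]
The right-hand side is continuous in $t$. For our weight,
\[
t\,\partial_t^2a=\sum_ky_k^2h''(y_k),\qquad t\,\partial_k\partial_ta=-y_kh''(y_k),\qquad t\,\partial_k\partial_la=\delta_{kl}h''(y_k),
\]
and $|t\Delta^2a|\lesssim R^{-2}$, where $R=Lt$. Since $y_k^2\rho-2y_kj_k+|\partial_ku|^2=|\partial_ku-iy_ku|^2$, we arrive at
\begin{equation}\label{virial}
t\,z_L'=\sum_{k=1}^3\int h''(y_k)\left(|\partial_ku-iy_ku|^2+\sigma_{kk}\right)dx+O(R^{-2}).
\end{equation}
Now $0\leq h''\leq1$, and $h''(y_k)=1$ for every $k$ when $|x|\leq2R$. Hence \eqref{virial} and Lemma \ref{lem:stress} imply
\[
t\,z_L'\geq\int_{|x|\leq2R}|\nabla u-iyu|^2\,dx+\frac32\mathcal P(u)-C\omega(t,R).
\]
Finally, $\nabla|u|=\Re\big(\frac{\bar u}{|u|}(\nabla u-iyu)\big)$ almost everywhere on $\{u\neq0\}$, and $\nabla|u|=0$ almost everywhere on $\{u=0\}$. This gives the diamagnetic inequality $|\nabla u-iyu|\geq\big|\nabla|u|\big|$, see \cite{LL}, and we conclude by Proposition \ref{prop:coer}.
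\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Divide the inequality of Proposition \ref{prop:virial} by $t$ and integrate. By \eqref{zbound},
\[
\frac{\delta}{\log T}\int_1^T\|u(t)\|_{L^4}^4\,\frac{dt}t\leq\frac{2C_L}{\log T}+C\sup_{t\geq1}\omega(t,Lt).
\]
Let first $T\to\infty$ and then $L\to\infty$. Lemma \ref{lem:cone} yields
\begin{equation}\label{logav}
\int_1^T\|u(t)\|_{L^4}^4\,\frac{dt}t=o(\log T).
\end{equation}
If \eqref{crit} failed for some $\ell$, there would be $b>0$ and $n_0\geq1+1/\ell$ such that $\int_{(n-1)\ell}^{n\ell}\|u\|_{L^4}^4\,dt\geq b$ for all integers $n\geq n_0$. For $T=N\ell$ the left-hand side of \eqref{logav} would then be at least $\frac b\ell\sum_{n=n_0}^N\frac1n$, a contradiction. So Lemma \ref{lem:crit} applies, and $u$ scatters forward in time. For negative times we apply this to the solution $\bar u(-t)$, whose datum $\bar u_0$ satisfies the same hypotheses.
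\end{proof}

\begin{proof}[Proof of Corollary \ref{stable}]
Here $\mathcal P\geq0$ by Plancherel's theorem, and so $\mathcal T(u(t))\leq2\mathcal E(u_0)$. Thus Lemma \ref{lem:GN} and Proposition \ref{prop:trap} hold with $\kappa=\theta=0$. The hypotheses of Theorem \ref{main} entered its proof only through these two statements.
\end{proof}

\begin{remark}
Under \eqref{UR}, the argument also gives forward scattering for any solution of mass $c$, whatever its energy, such that $\sup_t\big(-\mathcal P(u(t))\big)<4\gamma(c)$ on its forward lifespan. Indeed $\mathcal T=2\mathcal E-\mathcal P$ is then bounded, and $-\frac32\mathcal P(u)\leq\theta^3\kappa^{-2}$ for some $\theta\in(0,1)$. The bound $-\frac32\mathcal P(u)\leq\theta A^2+C\omega$ in \eqref{coer1} follows as before if $\kappa A\leq\theta$, and it is immediate if $\kappa A>\theta$. Nothing else changes. This is the criterion of \cite[Theorem 1.4]{DFH}, which is stated there when $\lambda_1+\lambda_2\hat K$ is everywhere negative.
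\end{remark}

\appendix

\section{}\label{appA}

We collect here the standard facts that we use. The free propagator satisfies the dispersive estimates
\begin{equation}\label{disp}
\|U(t)f\|_{L^\infty}\lesssim|t|^{-3/2}\|f\|_{L^1},\qquad \|U(t)f\|_{L^4}\lesssim|t|^{-3/4}\|f\|_{L^{4/3}},
\end{equation}
and, uniformly in the interval $I\ni t_0$, the Strichartz estimates
\begin{gather}
\|U(t)f\|_{L^{8/3}_{\R}W^{1,4}}+\|U(t)f\|_{L^8_{\R}L^4}\lesssim\|f\|_{H^1},\label{str1}\\
\Big\|\int_{t_0}^tU(t-s)g(s)\,ds\Big\|_{L^\infty_IH^1\cap L^{8/3}_IW^{1,4}}\lesssim\|g\|_{L^{8/5}_IW^{1,4/3}},\label{str2}
\end{gather}
see \cite[Chapter 2]{C}. The $L^8L^4$ bound comes from the admissible pair $(8,12/5)$ and the embedding $W^{1,12/5}\subset L^4$.

By H\"older's inequality and the $L^2$ boundedness of $\rho\mapsto V$, the nonlinearity obeys the same bounds as the cubic one:
\begin{equation}\label{nonlin}
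\|F\|_{L^1}\lesssim\|u\|_{L^4}^2\|u\|_{L^2},\qquad \|F\|_{L^{4/3}}\lesssim\|u\|_{L^4}^3,\qquad \|F\|_{W^{1,4/3}}\lesssim\|u\|_{L^4}^2\|u\|_{W^{1,4}}.
\end{equation}
The local theory reads as follows, see \cite[Section 3]{CMS}, \cite[Chapter 4]{C} and \cite[Section 2.1]{DFH}. Each $u_0\in H^1$ gives rise to a unique maximal solution $u\in C(I;H^1)\cap L^{8/3}_{\rm loc}(I;W^{1,4})$ of Duhamel's equation
\[
u(t)=U(t)u_0-i\int_0^tU(t-s)F(s)\,ds.
\]
Mass and energy are conserved, and $\|\nabla u(t)\|_{L^2}\to\infty$ at any finite endpoint of $I$.

To justify \eqref{laws} at this regularity, note that $V\in C(I;W^{1,3/2})\subset C(I;L^3)$ and $u\in C(I;L^6)$, so that $F\in C(I;L^2)$. The spatial mollifications of $u$ and $F$ satisfy $i\partial_tu^\varepsilon+\frac12\Delta u^\varepsilon=F^\varepsilon$ classically. Direct differentiation gives \eqref{laws} for $u^\varepsilon$, with the right-hand sides replaced by
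\[
2\Im(\bar u^\varepsilon F^\varepsilon)\qquad\text{and}\qquad 2\Re(\bar F^\varepsilon\partial_ku^\varepsilon)-\partial_k\Re(\bar u^\varepsilon F^\varepsilon).
\]
As $\varepsilon\to0$ we have $u^\varepsilon\to u$ in $H^1$ and $F^\varepsilon\to F$ in $L^2$, locally uniformly in time. Every term therefore converges in the sense of distributions, and the two expressions above tend to $0$ and to $V\partial_k\rho-\partial_k(V\rho)=-\rho\,\partial_kV$.

\section{}\label{appB}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Let $T>\ell>0$ and $\tau=T-\ell$. For $t\geq T$ we write
\begin{equation}\label{split}
u(t)=U(t)u_0+w(t)-i\int_\tau^tU(t-s)F(s)\,ds,
\end{equation}
where
\[
w(t)=-i\int_0^\tau U(t-s)F(s)\,ds=U(t-\tau)u(\tau)-U(t)u_0.
\]
By \eqref{disp} and \eqref{nonlin}, the first formula for $w$ gives $\|w(t)\|_{L^\infty}\lesssim(t-\tau)^{-1/2}$. The second gives $\|w(t)\|_{L^2}\lesssim1$. Hence $\|w(t)\|_{L^4}\lesssim(t-\tau)^{-1/4}$, and $\|w\|_{L^8_{(T,\infty)}L^4}\lesssim\ell^{-1/8}$.

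The $L^4$ norm of the last term in \eqref{split} is at most $C\int_\tau^t(t-s)^{-3/4}\|u(s)\|_{L^4}^3\,ds$. By the Hardy-Littlewood-Sobolev inequality, convolution with $|t|^{-3/4}$ maps $L^{8/3}(\R)$ to $L^8(\R)$. So the continuous function $X(t)=\|u\|_{L^8_{(T,t)}L^4}$ satisfies
\[
X(t)\leq\nu+C_0X(t)^3,\qquad \nu:=\|U(\cdot)u_0\|_{L^8_{(T,\infty)}L^4}+C\ell^{-1/8}+C\|u\|_{L^8_{(T-\ell,T)}L^4}^3.
\]
We fix $\ell$ large and then choose $T$ by means of \eqref{str1}, \eqref{crit} and $\|u\|_{L^4}^8\lesssim\|u\|_{L^4}^4$, so that $8C_0\nu^2<1$. Then $X$ cannot take the value $2\nu$. As $X(T)=0$, we conclude that $\|u\|_{L^8_{(T,\infty)}L^4}\leq2\nu$.

On a bounded interval $I=(T_1,T_2)$ with $T_1\geq T$, the estimates \eqref{str1}--\eqref{nonlin} give
\[
\|u\|_{L^{8/3}_IW^{1,4}}\lesssim1+\|F\|_{L^{8/5}_IW^{1,4/3}}\lesssim1+\|u\|_{L^8_{(T_1,\infty)}L^4}^2\|u\|_{L^{8/3}_IW^{1,4}}.
\]
For $T_1$ large the last term can be absorbed, uniformly in $T_2$. Thus $F\in L^{8/5}_{(T_1,\infty)}W^{1,4/3}$, and by \eqref{str2}
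\[
\|U(-t_2)u(t_2)-U(-t_1)u(t_1)\|_{H^1}\lesssim\|F\|_{L^{8/5}_{(t_1,t_2)}W^{1,4/3}}\to0\qquad\text{as }t_2>t_1\to\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} P. Antonelli and C. Sparber, \emph{Existence of solitary waves in dipolar quantum gases}, Phys. D \textbf{240} (2011), 426--431.

\bibitem{BDF} J. Bellazzini, V. D. Dinh and L. Forcella, \emph{Scattering for non-radial 3D NLS with combined nonlinearities: the interaction Morawetz approach}, arXiv:2209.01600.

\bibitem{BF} J. Bellazzini and L. Forcella, \emph{Asymptotic dynamic for dipolar Quantum Gases below the ground state energy threshold}, J. Funct. Anal. \textbf{277} (2019), 1958--1998.

\bibitem{BJ} J. Bellazzini and L. Jeanjean, \emph{On dipolar quantum gases in the unstable regime}, SIAM J. Math. Anal. \textbf{48} (2016), 2028--2058.

\bibitem{CMS} R. Carles, P. A. Markowich and C. Sparber, \emph{On the Gross-Pitaevskii equation for trapped dipolar quantum gases}, Nonlinearity \textbf{21} (2008), 2569--2590.

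\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{DFH} V. D. Dinh, L. Forcella and H. Hajaiej, \emph{Mass-energy threshold dynamics for dipolar quantum gases}, arXiv:2009.05933.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}, Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{DHR} T. Duyckaerts, J. Holmer and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}, Math. Res. Lett. \textbf{15} (2008), 1233--1250.

\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Going beyond the threshold: scattering and blow-up in the focusing NLS equation}, Comm. Math. Phys. \textbf{334} (2015), 1573--1615.

\bibitem{GV} J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case}, J. Funct. Anal. \textbf{32} (1979), 33--71.

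\bibitem{Gr} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}, Comm. Math. Phys. \textbf{282} (2008), 435--467.

\bibitem{J} Q. Jia, \emph{Scattering for the focusing $H^{1/2}$-critical nonlinear Schr\"odinger equation with large data}, arXiv:2608.20072.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{LMSLP} T. Lahaye, C. Menotti, L. Santos, M. Lewenstein and T. Pfau, \emph{The physics of dipolar bosonic quantum gases}, Rep. Prog. Phys. \textbf{72} (2009), 126401.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., 2001.

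\bibitem{LS} J.-E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}, J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{N1} K. Nakanishi, \emph{Energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. \textbf{169} (1999), 201--225.

\bibitem{N2} K. Nakanishi, \emph{Remarks on the energy scattering for nonlinear Klein-Gordon and Schr\"odinger equations}, Tohoku Math. J. \textbf{53} (2001), 285--303.

\bibitem{R} M. Rosenzweig, \emph{Global well-posedness and scattering for the elliptic-elliptic Davey-Stewartson system at $L^2$-critical regularity}, arXiv:1808.01955.

\bibitem{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
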